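\documentclass[]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Rem}{\mathcal{R}}

\begin{document}

\title{Doppler effect, affine distance and rigidity in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{PACS:} 04.20.Cv, 02.40.Hw

\noindent\textit{MSC:} 53C50, 53C24, 83C99

\begin{abstract}
Every frequency shift takes the form of a Doppler effect if velocities are compared by parallel transport along the light ray. We determine when this Doppler effect corresponds to an actual change of distance. We assume a strict form of the strong energy condition, satisfied by vacuum and by ordinary matter. If one observer finds that all blueshifted sources are approaching in affine distance, we prove that the observer is geodesic and that the region it surveys is flat. If that region is curved, no other definition of the distance to an observed event restores the Doppler law of special relativity. We also prove that affine distance never exceeds radar distance if and only if the observer is geodesic and its causal diamond is a Minkowski diamond. We do not assume symmetry, analyticity, weak fields or a convex normal neighborhood, and a cosmological constant is allowed. Finally, we show that the results fail under the usual strong energy condition and in higher dimensions.
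\end{abstract}

\section{Introduction}

Let a light ray be emitted with frequency $\nu'$ by a source with 4-velocity $u'$, and received with frequency $\nu$ by an observer with 4-velocity $u$. Write the parallel transport of $u'$ along the ray as $\gamma(u+v)$, with $v\in u^{\bot}$, and let $w\in u^{\bot}$ be the unit direction of propagation. Then
\begin{equation}
\nu'=\gamma\left(1-g(v,w)\right)\nu. \label{doppler}
\end{equation}
This formula goes back to Synge \cite{Syng60} (see also \cite{Narl94,Bunn09}). Bol\'os \cite{Bolo06} calls $v$ the relative velocity, and says that $u$ is comoving with $u'$ if $v=0$. He concludes from (\ref{doppler}) that gravitational redshift is a Doppler effect. He also studies the \textit{affine distance} of \cite{Kerm33}, and proves that it equals radar distance for geodesic observers in Minkowski space-time.

Formula (\ref{doppler}) holds for every metric, and it does not say whether a blueshifted source is really getting closer. The variation of the observed position defines a second, \textit{astrometric}, velocity. It has been compared with $v$ in the Minkowski, Schwarzschild and Robertson-Walker space-times \cite{Bolo07,Bolo12}. Kaiser \cite{Kais14} asked how $v$ is related to the change of separation in general. Working with weak fields and slow, freely falling observers, he found that the two can be very different.

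We are going to characterize, in the full theory, the observers for which the Doppler interpretation agrees with the measured distances. Let $\beta$ be a single observer, followed for a finite proper time in a space-time that satisfies the energy condition (\ref{energy}) below. For zero cosmological constant we obtain the following.

\begin{description}
\item[(a)] Doppler effect: if the affine distance of every blueshifted source is decreasing, then $\beta$ is geodesic and the region that it surveys is flat (Theorem \ref{thmdoppler}). The same holds if the sources with $v=0$ keep a fixed position, or if any distance function at all obeys the Doppler law of special relativity (Corollary \ref{corflat}).

\item[(b)] Distances: if no radar echo has affine distance greater than radar distance, then $\beta$ is geodesic and its causal diamond is isometric to a Minkowski diamond (Theorem \ref{thmradar}). Thus the Minkowski result of \cite{Bolo06} has a converse, and one inequality is enough for it.
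\end{description}

The closest rigidity result that we know is the light-cone theorem of Choquet-Bruhat, Chru\'sciel and Mart\'in-Garc\'ia \cite{Choq09}. It deduces constant curvature from the assumption that a section of a light cone has exactly the area that it has in the model space-time. Recent results deduce rigidity from equality in a curvature inequality on a closed surface \cite{Penu26}, or from exact refocusing of light rays at conformal infinity \cite{Pate26}. The radar characterizations of observer fields in \cite{Perl07} involve a whole congruence and give symmetries. Our hypotheses are inequalities for one observer, and they say nothing about areas or focusing. To our knowledge, (a) and (b) are new even in vacuum.

An expansion around $\beta$ cannot prove these statements, because a smooth metric can be flat near $\beta$ and curved farther away. We have to propagate flatness sideways, across timelike hypersurfaces. For the smooth Einstein equations this usually requires pseudoconvexity \cite{Alex09}, which is not available here. We use positivity instead: after averaging over the radar spheres, two nonnegative functions of two variables satisfy a differential inequality that forces them to vanish. Several tools are borrowed. These are the double null structure equations (see \cite{Chri09}), the use of the Gauss-Bonnet theorem as in \cite{Hawk68}, the testing of inequalities for nonnegative functions against powers of a cutoff (see \cite{Miti01}), and the sweeping argument of Holmgren's uniqueness theorem.

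In Section \ref{S3} we relate the frequency shift to the variation of an arbitrary distance. In Section \ref{S4} we prove the continuation property, and in Section \ref{S5} we deduce the rigidity theorems. In Section \ref{S6} we give examples, which show that the hypotheses are needed.

Throughout, $(\mathcal{M},g)$ is a smooth, globally hyperbolic, 4-dimensional space-time with signature $(-,+,+,+)$, and the speed of light is $1$. Every event of any space-time has globally hyperbolic neighborhoods, so the results apply locally without this assumption. A \textit{light ray} is a nonconstant future-pointing lightlike geodesic segment. We refer to \cite{ONei83} for the basic facts of causality theory.

\section{Preliminaries}
\label{S2}

Let $\beta:[-T,T]\to\mathcal{M}$ be an observer parameterized by proper time, with 4-velocity $U$. Its \textit{causal diamond} is $\mathcal{D}:=I^{+}(\beta(-T))\cap I^{-}(\beta(T))$. By means of a Fermi-Walker transported frame, we identify the unit vectors $n\in U^{\bot}$ with the points of the unit sphere $(S^{2},\sigma)$. Indices $A,B$ refer to coordinates on $S^2$. For $|\tau|<T$ and $s\geq0$ we put
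\[
F(\tau,s,n):=\exp_{\beta(\tau)}\left(s(-U+n)\right),\qquad
G(\tau,s,n):=\exp_{\beta(\tau)}\left(s(U+n)\right),
\]
whenever they are defined. The event $F(\tau,s,n)$ is observed at time $\tau$ in the direction $n$, and $s$ is its \textit{affine distance} along that ray. These are the optical coordinates of \cite{Temp38,Elli85}. The map $F$ need not be injective, and we compute with the pulled back metric. We recall its form, writing $O(s^{j})$ for $s^{j}$ times a function that is smooth up to $s=0$.

\begin{proposition}
\label{propmetric}
The components of $F^{*}g$ satisfy $g_{ss}=g_{sA}=0$, $g_{\tau s}=1$ and
\begin{gather*}
g_{\tau\tau}=-1-2s\,g(\nabla_{U}U,n)+O(s^{2}),\\
g_{\tau A}=O(s^{2}),\qquad g_{AB}=s^{2}\sigma_{AB}+O(s^{3}).
\end{gather*}
If $\beta$ is geodesic, then $g_{\tau A}=O(s^{3})$.
\end{proposition}

\begin{proof}
The fields $\partial_{\tau}$, $\partial_{A}$ are Jacobi fields of variations through lightlike geodesics. So their products with $\partial_{s}$ do not depend on $s$. In a parallel frame along the ray we have $\partial_{\tau}=U+s\nabla_{U}(-U+n)+O(s^{2})$ and $\partial_{A}=s\,\partial_{A}n+O(s^{3})$, and the formulas follow.
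\end{proof}

Hence, wherever $F$ is a local diffeomorphism, $\nabla\tau=\partial_{s}$ and
\begin{equation}
V:=g(\nabla s,\nabla s)=-g_{\tau\tau}+g^{AB}g_{\tau A}g_{\tau B}
=1+2s\,g(\nabla_{U}U,n)+O(s^{2}), \label{defV}
\end{equation}
where $(g^{AB})$ is the inverse of the $2\times2$ matrix $(g_{AB})$. By time reversal, $\nabla\tau$ is also lightlike for $G^{*}g$.

Fix $\kappa\in\mathbb{R}$, with $T\sqrt{-\kappa}<\pi/2$ if $\kappa<0$. Let $D$ be the solution of
\[
D'=1-\kappa D^{2},\qquad D(0)=0.
\]
For $\kappa=0,1,-1$ we have $D(r)=r,\ \tanh r,\ \tan r$ respectively. Let $\Sigma:=\{(t,r):r\geq0,\ |t|+r<T\}$. The \textit{model diamond} $\mathcal{D}_{\kappa}$ is $\Sigma\times S^{2}$, with each sphere over the \textit{axis} $r=0$ collapsed to a point, and with the metric
\begin{equation}
\bar{g}:=D'(r)\left(-dt^{2}+dr^{2}\right)+D(r)^{2}\sigma. \label{model}
\end{equation}
It is the causal diamond of a geodesic observer in the space-time of constant curvature $\kappa$. We are going to compare it with $\mathcal{D}$ by means of the map
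\[
\Psi_{0}(t,r,n):=F(t+r,D(r),n).
\]

Let $\Ric_{\kappa}:=\Ric-3\kappa g$, and let $\Scal_{\kappa}$ be its trace. Our \textit{energy condition} is that there exists $\varepsilon>0$ such that
\begin{equation}
\Ric_{\kappa}(X,X)\geq\varepsilon\left|\Scal_{\kappa}\right|
\quad\text{for every timelike unit vector $X$ in $\mathcal{D}$.} \label{energy}
\end{equation}
By continuity it implies the null energy condition: $\Ric(Z,Z)\geq0$ for lightlike $Z$.

To interpret (\ref{energy}), take the Einstein equations with cosmological constant $3\kappa$. If $X$ measures an energy density $\rho$ and a mean pressure $p$, then $\Ric_{\kappa}(X,X)=4\pi(\rho+3p)$ and $\Scal_{\kappa}=8\pi(\rho-3p)$. So (\ref{energy}) holds with $\varepsilon=1/2$ if $\rho,p\geq0$ for all observers. This covers vacuum, electromagnetic fields, dust, kinetic gases and their mixtures. It also holds for a perfect fluid with $\rho\geq0$ and $p=w_{0}\rho$, for any constant $w_{0}>-1/3$.

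\section{Doppler effect and variation of distance}
\label{S3}

In the model diamond, the rays received at time $\tau$ come from affine distances less than $D\left(\frac{\tau+T}{2}\right)$. We only need sources in this range and in front of the caustics.

\begin{definition}
\label{defsource}
The visible domain $\mathcal{V}$ is the set of $(\tau,s,n)$ with $|\tau|<T$ and $0<s<D\left(\frac{\tau+T}{2}\right)$ such that, at all the points $(\tau,s',n)$ with $0<s'\leq s$, the map $F$ is defined, is a local diffeomorphism and takes values in $\mathcal{D}$. A source is a future-pointing timelike unit vector $u'$ at a point of $\mathcal{V}$. The rate of change of a function $f$ for this source is $\dot{f}:=u'(f)/u'(\tau)$.
\end{definition}

Thus $\dot{f}$ is a derivative with respect to the reception time, and $\dot{s}$ is the astrometric radial velocity of \cite{Bolo07}. The frequency vector of the ray is $-\nu\partial_{s}$, so $\nu'/\nu=g(\partial_s,u')=u'(\tau)$. The source is \textit{blueshifted} if $\nu>\nu'$.

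\begin{proposition}
\label{proprate}
Let $f$ be a smooth function on $\mathcal{V}$ and $\alpha:=\partial_{s}f$. Where $\alpha\neq0$, every source satisfies
\begin{equation}
\left(\frac{\nu}{\nu'}\right)^{2}=\frac{g(\nabla f,\nabla f)}{\alpha^{2}}-\frac{2\dot{f}}{\alpha}-\Vert\xi^{\bot}\Vert^{2}, \label{ratef}
\end{equation}
where $\xi^{\bot}$ is the part of $\xi:=u'/u'(\tau)$ orthogonal to $\nabla\tau$ and $\nabla f$. In particular, for $f=s$,
\begin{equation}
\left(\frac{\nu}{\nu'}\right)^{2}=V-2\dot{s}-\Vert\xi^{\bot}\Vert^{2}. \label{rates}
\end{equation}
\end{proposition}

\begin{proof}
The vector $\nabla\tau$ is lightlike and $g(\nabla\tau,\nabla f)=\alpha$. So these two gradients span a lorentzian plane. We have $g(\xi,\nabla\tau)=1$ and $g(\xi,\nabla f)=\dot{f}$. Inverting the Gram matrix, the projection of $\xi$ onto the plane has square $-g(\nabla f,\nabla f)/\alpha^{2}+2\dot{f}/\alpha$. Finally, $g(\xi,\xi)=-(\nu/\nu')^{2}$.
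\end{proof}

Conversely, any values of $\dot{f}$ and $\xi^{\bot}$ that make the right-hand side of (\ref{ratef}) positive are attained by a source. So $V$, where positive, is the largest value of $(\nu/\nu')^{2}$ among the sources with $\dot{s}=0$. It measures the part of the shift that is not due to a change of affine distance.

In the model, $V=1-\kappa s^{2}$. For $\kappa=0$ and radial motion, (\ref{rates}) becomes $(\nu/\nu')^{2}=1-2\dot{s}$, and a transverse motion lowers this value. We can ask the same of any candidate for a distance.

\begin{definition}
\label{defdopdist}
A Doppler distance for $\beta$ is a smooth function $f$ on $\mathcal{V}$, tending to $0$ as $s\to0$ along each ray, with the following property. At each point and for each $c<1/2$, the maximum of $(\nu/\nu')^{2}$ among the sources with $\dot{f}=c$ is $1-2c$.
\end{definition}

\section{Affine distance and radar distance}
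\label{S4}

In this section and the next one we assume (\ref{energy}).

An \textit{echo} is a light ray from $\beta(\tau_{-})$ to an event $q$, followed by a light ray from $q$ to $\beta(\tau_{+})$, with $|\tau_{\pm}|<T$. Its \textit{radar time} $t$ and \textit{radar distance} $r$ are given by $\tau_{\pm}=t\pm r$. Its affine distance $s$ is that of the returning ray.

We cannot suppose that $t$ and $r$ are smooth functions on $\mathcal{D}$, so we work with smooth families of echoes. A \textit{triangle} is a set $\{r\geq0,\ |t-t_{0}|+r<T_{0}\}$ contained in $\Sigma$. From now on, ``smooth'' means smooth up to $r=0$ in the variables $(t,r,n)$.

\begin{definition}
\label{defchart}
A radar chart over a triangle $\Omega$ is a smooth function $s=r+O(r^{2})$ on $\Omega\times S^{2}$, with $N:=\frac{\partial s}{\partial r}-\frac{\partial s}{\partial t}>0$, such that $\Psi(t,r,n):=F(t+r,s(t,r,n),n)$ is defined and, for $r>0$:
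\begin{itemize}
\item $\Psi$ is a local diffeomorphism, and $t-r$ has lightlike gradient for $\Psi^{*}g$;
\item there is a light ray from $\beta(t-r)$ to $\Psi(t,r,n)$.
\end{itemize}
The gap of the chart is $W:=D(r)-s$.
\end{definition}

\begin{proposition}
\label{propexist}
Each point $(t_{0},0)\in\Sigma$ lies in a triangle that carries a radar chart.
\end{proposition}

\begin{proof}
Let $\Gamma(p,q):=g(\exp_{p}^{-1}q,\exp_{p}^{-1}q)$ in a convex normal neighborhood of $\beta(t_{0})$. Since $\Gamma$ vanishes to second order on the diagonal, the function $s^{-2}\Gamma\left(\beta(\tau-2sz),F(\tau,s,n)\right)$ of $(\tau,s,n,z)$ is smooth up to $s=0$. There it equals $4z(1-z)$. By the implicit function theorem it has a smooth zero $z=1+O(s)$.

Put $r:=sz$ and $t:=\tau-r$. Then $(t,r,n)$ are coordinates near $\{t_{0}\}\times\{0\}\times S^{2}$, with $s=r+O(r^{2})$, and the required light rays exist. Differentiating $\Gamma(\beta(\tau_{-}(q)),q)=0$, we see that $\nabla\tau_{-}$ is tangent to these rays.
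\end{proof}

\subsection{Structure equations}
\label{S4.1}

Fix a radar chart, and write $g$ for $\Psi^{*}g$. The spheres $S=\{(t,r)\}\times S^{2}$ have metric $g_{AB}$. By Proposition \ref{propmetric}, $r^{-2}g_{AB}$ is smooth and equals $\sigma_{AB}$ at $r=0$.

We identify each constant vector field $Z$ of the $(t,r)$-plane with its lift orthogonal to the spheres. The lifts of $\partial_{t}$ and $\partial_{r}$ are the coordinate fields minus $b^{A}\partial_{A}$, where
\begin{equation}
b^{A}:=g^{AB}\left(g_{\tau B}+\partial_{B}s\right). \label{shift}
\end{equation}
They are smooth, since $g_{\tau B}$ and $\partial_Bs$ are $O(r^2)$.

Let $L_{\pm}:=\partial_{r}\pm\partial_{t}$. Then $L_{-}=N\partial_{s}=N\nabla\tau_{+}$, and so $g(\nabla\tau_{+},\nabla\tau_{-})=-2/N$. Both gradients are lightlike. Hence the metric of the normal planes is $N(-dt^{2}+dr^{2})$, and $L_{+}=-N\nabla\tau_{-}$. Moreover $N=L_-s$ equals $1$ at $r=0$, and
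\begin{equation}
N-D'=-L_{-}W,\qquad V=L_{+}s+\Vert\nabla^{S}s\Vert^{2}. \label{NW}
\end{equation}
Here $\nabla^{S}$ is the gradient of the spheres. We denote their laplacian by $\Delta$ and their Gauss curvature by $K$.

Let $\omega:=\frac12\ln N$. Let $\theta_{Z}$ be the expansion of the spheres along $Z$, so that $Z\int_{S}f=\int_{S}(Zf+\theta_{Z}f)$. Let $(\partial_{0},\partial_{1})$ be any constant Lorentz boost of $(\partial_{t},\partial_{r})$, with expansions $\theta_{0},\theta_{1}$, and put
\[
\Box:=\partial_{1}^{2}-\partial_{0}^{2},\qquad X:=e^{-\omega}\partial_{0},\qquad Y:=e^{-\omega}\partial_{1}.
\]
The shape operators $\Pi_{X},\Pi_{Y}$ and the tangent field $\zeta$ are defined by
\[
\nabla_{e}X=\Pi_{X}e+g(\zeta,e)Y,\qquad \nabla_{e}Y=\Pi_{Y}e+g(\zeta,e)X
\]
for $e$ tangent to $S$. We write $\hat{\Pi}_{X}$ for the trace-free part of $\Pi_X$, and
\[
P:=N\left(\Ric_{\kappa}(X,X)+2\Vert\zeta\Vert^{2}\right)\geq0.
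\]
The next identities are combinations of the usual double null equations. We derive them in the form that we need.

\begin{proposition}
\label{propstructure}
For $r>0$ and $Z=L_{\pm}$ we have
\begin{align}
P+N\Vert\hat{\Pi}_{X}\Vert^{2}&=\Box\omega+\theta_{0}\partial_{0}\omega+\theta_{1}\partial_{1}\omega
-\partial_{0}\theta_{0}-\tfrac12\theta_{0}^{2}+3\kappa N+\tfrac12\Delta N, \label{eqtime}\\
Z\theta_{Z}&\leq2(Z\omega)\theta_{Z}-\tfrac12\theta_{Z}^{2}, \label{eqnull}
\end{align}
and
\begin{multline}
(\partial_{1}\theta_{1}+\theta_{1}^{2})-(\partial_{0}\theta_{0}+\theta_{0}^{2})\\
=N\left(2K-\tr_{S}\Ric-2\Delta\omega-2\Vert\nabla^{S}\omega\Vert^{2}-2\Vert\zeta\Vert^{2}\right). \label{eqgauss}
\end{multline}
\end{proposition}

\begin{proof}
Inequality (\ref{eqnull}) is the Raychaudhuri equation for the lightlike gradients $Z/N$, together with the null energy condition.

Let $a:=\nabla^{S}\omega$. The dual forms of $X,Y$ satisfy $dX^{\flat}=d\omega\wedge X^{\flat}$ and $dY^{\flat}=d\omega\wedge Y^{\flat}$. This gives
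\begin{align*}
\nabla_{X}X&=(Y\omega)Y+a, & \nabla_{Y}X&=(X\omega)Y+\zeta,\\
\nabla_{Y}Y&=(X\omega)X-a, & \nabla_{X}Y&=(Y\omega)X-\zeta.
\end{align*}
Thus $\dv X=X\omega+\tr\Pi_{X}$, $\dv Y=Y\omega+\tr\Pi_{Y}$ and $\dv a=\Delta\omega+2\Vert a\Vert^{2}=\Delta N/(2N)$. Every vector field $J$ satisfies $\Ric(J,J)=\dv(\nabla_{J}J)-J(\dv J)-\tr(\nabla J\circ\nabla J)$. So
\begin{align*}
\Ric(X,X)&=\frac{\Box\omega}{N}+(Y\omega)\tr\Pi_{Y}-X\tr\Pi_{X}+\dv a-2\Vert\zeta\Vert^{2}-\Vert\Pi_{X}\Vert^{2},\\
\Ric(Y,Y)&=-\frac{\Box\omega}{N}+(X\omega)\tr\Pi_{X}-Y\tr\Pi_{Y}-\dv a+2\Vert\zeta\Vert^{2}-\Vert\Pi_{Y}\Vert^{2}.
\end{align*}
Since $\theta_{0}=e^{\omega}\tr\Pi_{X}$ and $\theta_{1}=e^{\omega}\tr\Pi_{Y}$, the first equation is (\ref{eqtime}).

The same covariant derivatives give $[Y,X]=(X\omega)Y-(Y\omega)X+2\zeta$ and
\[
E:=g\left(\nabla_{Y}\nabla_{X}X-\nabla_{X}\nabla_{Y}X-\nabla_{[Y,X]}X,Y\right)
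=\frac{\Box\omega}{N}+\Vert a\Vert^{2}-3\Vert\zeta\Vert^{2}.
\]
The Gauss equation of $S$ is
\[
2K=\tr_{S}\Ric+\Ric(X,X)-\Ric(Y,Y)-2E+2\det\Pi_{Y}-2\det\Pi_{X}.
\]
Substituting the three previous expressions and using $2\det\Pi=(\tr\Pi)^{2}-\Vert\Pi\Vert^{2}$, we obtain (\ref{eqgauss}).
\end{proof}

In the model, the corresponding quantities are $\bar{\omega}=\frac12\ln D'$, $\bar{\theta}_{Z}=2(Zr)D'/D$ and $\bar{K}=D^{-2}$. For them, both sides of (\ref{eqtime}) vanish and (\ref{eqnull}) is an equality. The differences
\[
\eta:=\omega-\bar{\omega},\qquad \delta_{Z}:=\theta_{Z}-\bar{\theta}_{Z}
\]
are smooth, and so is $\bar{\theta}_{Z}-2(Zr)/r$.

\begin{proposition}
\label{propequal}
If $W=\delta_{L_{+}}=\delta_{L_{-}}=0$ on $\Omega\times S^{2}$, then $\beta$ is geodesic for $(t,0)\in\Omega$, and $\Psi=\Psi_{0}$ satisfies $\Psi_{0}^{*}g=\bar{g}$.
\end{proposition}

\begin{proof}
By (\ref{NW}), $N=V=D'$. Hence $V=1+O(s^{2})$, and (\ref{defV}) gives $\nabla_{U}U=0$. The right-hand side of (\ref{eqtime}) takes its model value $0$. So $\zeta=0$ and $\hat{\Pi}_{X}=0$ for every boost.

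The boosts of $X$ span the normal plane, and so the spheres are totally umbilic. Then $L_{-}(D^{-2}g_{AB})=0$, which gives $g_{AB}=D^{2}\sigma_{AB}$. Also $[\partial_{1},\partial_{0}]=2N\zeta=0$, that is, $L_{-}b^{A}=0$. By (\ref{shift}) and Proposition \ref{propmetric}, $b=0$ at $r=0$. Therefore $b=0$ everywhere.
\end{proof}

\subsection{Averages over the radar spheres}
\label{S4.2}

Let $\av{f}:=(4\pi D^{2})^{-1}\int_{S}f$. Then
\begin{equation}
Z\av{f}=\av{Zf+\delta_{Z}f}. \label{deriv}
\end{equation}
By (\ref{NW}) we have $\eta=-\frac12mL_{-}W$, where $m:=\int_{0}^{1}\left(D'+z(N-D')\right)^{-1}dz$ is smooth and positive, with $m=1+O(r)$. We define the following smooth functions on $\Omega$:
\[
y:=\av{mW},\qquad \varphi:=1-\av{1},\qquad Q_{Z}:=\av{\delta_{Z}^{2}},\qquad Q:=Q_{L_{+}}+Q_{L_{-}}.
\]
Thus $y$ is a mean gap and $\varphi$ is the relative area deficit. We have $y=O(r^{2})$, $\varphi=O(r)$ and, by (\ref{deriv}),
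\begin{equation}
\av{\delta_{Z}}=-Z\varphi,\qquad \av{Z\delta_{Z}}=-Z^{2}\varphi-Q_{Z}. \label{deltaphi}
\end{equation}

We write $\Rem_{j}$ for any finite sum of terms of the forms
\[
c\,r^{-i}\partial^{\alpha}\varphi\quad(i+|\alpha|\leq j),\qquad
c\,r^{-i}\partial^{\alpha}\av{fW}\quad(i+|\alpha|\leq j+1).
\]
Here $i\geq0$, $\partial^{\alpha}$ is a derivative in $(t,r)$, $c$ is smooth on $\Omega$, and $f$ is smooth on $\Omega\times S^{2}$. The coefficients may depend on the metric, which is fixed.

By (\ref{deriv}) and induction, for smooth $f$ we have
\begin{equation}
\av{fZ_{1}\cdots Z_{l}W}=Z_{1}\cdots Z_{l}\av{fW}+\sum_{|\alpha|<l}\partial^{\alpha}\av{f_{\alpha}W}, \label{commute}
\end{equation}
with smooth functions $f_{\alpha}$. Finally, we put $r_{0}:=\partial_{0}r$ and $r_{1}:=\partial_{1}r$, which are constants, and $M:=\max\{8,\,2+1/\varepsilon\}$.

\begin{proposition}
\label{propaverage}
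On each compact subset of $\Omega$ there is a constant $C$ such that, for $r>0$ and $Z=L_{\pm}$,
\begin{align}
\mathcal{A}\varphi+\mathcal{B}y&\leq CQ+\Rem_{1}, \label{ineqmain}\\
ZQ_{Z}+4r^{-1}Q_{Z}&\leq CQ_{Z}+\Rem_{2}, \label{ineqQ}
\end{align}
where
\begin{align*}
\mathcal{A}\varphi&:=\frac{1}{r^{2}}\Box(r^{2}\varphi)-M\left(\partial_{0}^{2}+\frac{2r_{0}}{r}\partial_{0}\right)\varphi,\\
\mathcal{B}y&:=\frac{M}{2}\left(\Box+\frac{2}{r}(r_{0}\partial_{0}+r_{1}\partial_{1})\right)L_{-}y-\frac{2}{r^{2}}L_{-}y.
\end{align*}
Moreover, if $W\geq0$ then $y\geq0$ and $\varphi\geq0$.
\end{proposition}

\begin{proof}
Subtracting the model identity from (\ref{eqtime}), we get
\[
P\leq\Box\eta+\sum_{i=0,1}\left(\theta_{i}\partial_{i}\eta+\delta_{i}\partial_{i}\bar{\omega}\right)
-\partial_{0}\delta_{0}-\bar{\theta}_{0}\delta_{0}-\tfrac12\delta_{0}^{2}-3\kappa L_{-}W+\tfrac12\Delta N.
\]
We average, using (\ref{deltaphi}), (\ref{commute}) and the smoothness of $\theta_{i}-2r_{i}/r$. The result is
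\begin{multline}
\av{P}\leq-\frac12\left(\Box+\frac{2}{r}(r_{0}\partial_{0}+r_{1}\partial_{1})\right)L_{-}y\\
+\left(\partial_{0}^{2}+\frac{2r_{0}}{r}\partial_{0}\right)\varphi+\frac12\av{\delta_{0}^{2}}+\Rem_{1}. \label{avP}
\end{multline}
Here $\av{\delta_{0}^{2}}\leq CQ$, because $\delta_{Z}$ is linear in $Z$.

Next we average (\ref{eqgauss}). Its left-hand side gives $D^{-2}\Box\left(D^{2}(1-\varphi)\right)$. By (\ref{NW}), the Gauss-Bonnet theorem and an integration by parts on $S$,
\begin{gather*}
\av{2NK}=2D'D^{-2}-2\av{KL_{-}W},\\
\av{N\left(-2\Delta\omega-2\Vert\nabla^{S}\omega\Vert^{2}\right)}=-\av{N\Delta\omega}=\av{(\Delta\omega)L_{-}W}.
\end{gather*}
Subtracting the model identity $D^{-2}\Box D^{2}=D'(2D^{-2}-6\kappa)$, we obtain
\begin{multline*}
D^{-2}\Box(D^{2}\varphi)=\av{N\left(\tr_{S}\Ric_{\kappa}+2\Vert\zeta\Vert^{2}\right)}\\
+\av{(2K-6\kappa-\Delta\omega)L_{-}W}-6\kappa D'\varphi.
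\end{multline*}
The null energy condition for $X\pm Y$ gives $\Ric_{\kappa}(X,X)+\Ric_{\kappa}(Y,Y)\geq0$. So, by (\ref{energy}),
\[
\tr_{S}\Ric_{\kappa}=\Scal_{\kappa}+\Ric_{\kappa}(X,X)-\Ric_{\kappa}(Y,Y)\leq M\Ric_{\kappa}(X,X).
\]
The functions $r(K-mr^{-2})$ and $r\Delta\omega$ are smooth, since $r^2K=m=1$ and $\omega=0$ at $r=0$. Therefore
\[
r^{-2}\Box(r^{2}\varphi)-2r^{-2}L_{-}y\leq M\av{P}+\Rem_{1}.
\]
Together with (\ref{avP}), this proves (\ref{ineqmain}).

Now let $Z=L_{\pm}$ and $\delta=\delta_{Z}$. Subtracting the model equality from (\ref{eqnull}) and dropping the term $-\delta^{2}/2$, we have
\[
Z\delta+\left(\frac{2}{r}+c\right)\delta\leq2\theta_{Z}Z\eta,
\]
where $c:=\bar{\theta}_{Z}-2/r-2Z\bar{\omega}$ is smooth. Choose a constant $C_{0}\geq|\delta|$ over the compact set. We multiply by $C_{0}+\delta\geq0$ and average. By (\ref{deriv}) and (\ref{deltaphi}),
\begin{multline*}
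\tfrac12ZQ_{Z}-\tfrac12\av{\delta^{3}}-C_{0}\left(Z^{2}\varphi+Q_{Z}\right)+\left(\frac{2}{r}+c\right)\left(Q_{Z}-C_{0}Z\varphi\right)\\
\leq\av{2(C_{0}+\delta)\theta_{Z}Z\eta}.
\end{multline*}
The right-hand side is of type $\Rem_{2}$ by (\ref{commute}), and $|\av{\delta^{3}}|\leq C_{0}Q_{Z}$. This proves (\ref{ineqQ}).

Finally, let $R:=(\det g_{AB}/\det\sigma_{AB})^{1/4}$. Along each returning ray, the Raychaudhuri equation gives $\partial_{s}^{2}R\leq0$, and $R=s+O(s^{2})$. So $R\leq s$, as in \cite{Choq09}. If $W\geq0$ then $R\leq D$, and hence $\varphi\geq0$. Clearly $y\geq0$ too.
\end{proof}

\subsection{Continuation}
\label{S4.3}

The next proposition is the main step. We are going to move all the derivatives in (\ref{ineqmain}) onto a weight. Since $W$ and $\varphi$ have a sign, the remainders are then controlled by the principal terms.

\begin{proposition}
\label{propcont}
Consider a radar chart over $\Omega$ with $W\geq0$, and let $x_{*}=(t_{*},r_{*})\in\Omega$. Suppose that one of the following holds:
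\begin{description}
\item[(i)] $r_{*}=0$;
\item[(ii)] $r_{*}>0$, and there is a smooth function $\Phi_{0}$ near $x_{*}$, with $\Phi_{0}(x_{*})=0$ and $L_{\pm}\Phi_{0}(x_{*})<0$, such that $y=\varphi=Q=0$ where $\Phi_{0}>0$.
\end{description}
Then $y=\varphi=Q=0$ in a neighborhood of $x_{*}$.
\end{proposition}

\begin{proof}
\textit{The weight.} Let $h>0$ be small. In case (i) we take $(\partial_{0},\partial_{1})=(\partial_{t},\partial_{r})$ and
\[
\Phi:=h^{2}-r-(t-t_{*})^{2},\qquad \mathcal{U}:=\{r>0,\ \Phi>0\}.
\]
In case (ii), $d\Phi_{0}$ is spacelike at $x_{*}$, so we can choose the boost with $\partial_{0}\Phi_{0}(x_{*})=0$. Using the euclidean norm of the plane, we take
\[
\Phi:=\Phi_{0}+h^{2}-|x-x_{*}|^{2},\qquad \mathcal{U}:=\{|x-x_{*}|<2h,\ \Phi>0\}.
\]
In this case $\Phi_{0}>0$ at the points of $\mathcal{U}$ with $|x-x_{*}|\geq h$. Hence $W$, $\varphi$ and $Q$ vanish over them.

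In both cases $\Phi(x_{*})>0$, and $L_{\pm}\Phi$ is bounded above on $\mathcal{U}$ by a negative constant. For an integer $k\geq4$ we put
\[
\chi:=r^{-3/2}\Phi^{k},\qquad \psi:=r^{2}\chi,\qquad \mu:=\frac1r+\frac{k}{\Phi},\qquad
I:=\int_{\mathcal{U}}\psi\left(\mu^{2}\varphi+\mu^{3}y\right).
\]
The integrals are taken with respect to $dt\,dr$. The integrand of $I$ is nonnegative. It is integrable, because $\varphi=O(r)$ and $y=O(r^{2})$. We will fix $h$ first. The positive constants $C$ and $c$ may depend on $h$, but not on $k$. Note that $\mu\geq ck$.

\textit{The remainders.} We multiply (\ref{ineqmain}) and (\ref{ineqQ}) by $\psi$ and integrate by parts. There are no boundary terms on $\Phi=0$, since $k\geq4$, nor on $|x-x_{*}|=2h$ in case (ii). In case (i), the boundary terms on a line $r=\mathrm{const}$ are bounded by a multiple of $r^{1/2}$. This follows from $\psi=r^{1/2}\Phi^{k}$, $\varphi=O(r)$, $\av{fW}=O(r^{2})$ and $Q=O(1)$. So they vanish as $r\to0$.

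Since $W\geq0$, we have $|\av{fW}|\leq Cy$ for each smooth $f$. Also $|\partial^{\alpha}(r^{-i}\psi)|\leq C\mu^{i+|\alpha|}\psi$ for $i+|\alpha|\leq3$, and the same holds with a smooth factor inserted. Hence
\begin{equation}
\left|\int_{\mathcal{U}}\psi\Rem_{2}\right|\leq CI,\qquad
\left|\int_{\mathcal{U}}\psi\Rem_{1}\right|\leq\frac{C}{k}I. \label{estrem}
\end{equation}
For $Z=L_{\pm}$ we have
\[
-Z\psi+\frac{4}{r}\psi=\left(\frac{7}{2r}-\frac{kZ\Phi}{\Phi}\right)\psi\geq ck\psi.
\]
So, for large $k$, (\ref{ineqQ}) and (\ref{estrem}) give
\begin{equation}
\int_{\mathcal{U}}\psi Q\leq\frac{C}{k}I. \label{estQ}
\end{equation}

\textit{The principal terms.} We claim that, for small $h$ and large $k$, the formal adjoints satisfy
\begin{equation}
\mathcal{A}^{*}\psi\geq c\mu^{2}\psi,\qquad \mathcal{B}^{*}\psi\geq c\mu^{3}\psi\qquad\text{on }\mathcal{U}. \label{positive}
\end{equation}

In case (ii), $r$ is bounded away from $0$. Up to errors bounded by $C/k$,
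\begin{align*}
\frac{\mathcal{A}^{*}\psi}{\mu^{2}\psi}&=(\partial_{1}\Phi)^{2}-(1+M)(\partial_{0}\Phi)^{2},\\
\frac{\mathcal{B}^{*}\psi}{\mu^{3}\psi}&=\frac{M}{2}\left((\partial_{1}\Phi)^{2}-(\partial_{0}\Phi)^{2}\right)(-L_{-}\Phi).
\end{align*}
The right-hand sides do not depend on $h$, and they are positive at $x_{*}$. So (\ref{positive}) holds.

In case (i) we have $r_{0}=0$, $r_{1}=1$ and, with subscripts for derivatives,
\begin{align*}
\mathcal{A}^{*}\psi&=r^{2}\left(\chi_{rr}-(1+M)\chi_{tt}\right),\\
\mathcal{B}^{*}\psi&=-L_{-}\left(\frac{M}{2}\left((r^{2}\chi_{r})_{r}-r^{2}\chi_{tt}\right)-2\chi\right).
\end{align*}
Let $z_{j}:=k(k-1)\cdots(k-j+1)(r/\Phi)^{j}$. Then $r\mu=1+z_{1}$, $z_{2}\geq\frac34z_{1}^{2}$ and $z_{3}\geq\frac38z_{1}^{3}$. Since $M\geq8$, the terms without $t$-derivatives satisfy
\begin{align*}
r^{2}\chi_{rr}&=\chi\left(\tfrac{15}{4}+3z_{1}+z_{2}\right)\geq\tfrac12\mu^{2}\psi,\\
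-\tfrac{M}{2}(r^{2}\chi_{r})_{rr}+2\chi_{r}
&=\frac{\chi}{r}\left(\tfrac{M}{2}\left(\tfrac98+\tfrac54z_{1}+\tfrac12z_{2}+z_{3}\right)-3-2z_{1}\right)\\
&\geq\frac{\chi}{r}\left(\tfrac32+3z_{1}+2z_{2}+4z_{3}\right)\geq\tfrac12\mu^{3}\psi.
\end{align*}
On $\mathcal{U}$ we have $|\Phi_{t}|\leq2h$ and $\mu^{-1}\leq r\leq h^{2}$. So a derivative of $\chi$ of order $j\leq3$ that contains $\partial_{t}$ is bounded by an absolute constant times $h\mu^{j}\chi$. Taking $h$ small in terms of $M$, we obtain (\ref{positive}) with $c=1/4$.

\textit{Conclusion.} By (\ref{positive}), (\ref{ineqmain}), (\ref{estrem}) and (\ref{estQ}),
\[
cI\leq\int_{\mathcal{U}}\left(\varphi\,\mathcal{A}^{*}\psi+y\,\mathcal{B}^{*}\psi\right)\leq\frac{C}{k}I.
\]
Thus $I=0$ for large $k$, and so $\varphi=y=0$ on $\mathcal{U}$. Then $Q=0$ on $\mathcal{U}$ by (\ref{estQ}). In case (i) this extends to $r=0$ by continuity.
\end{proof}

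\section{Rigidity}
\label{S5}

We consider two hypotheses, one on radar measurements and one on frequencies:
\begin{description}
\item[(R)] every echo satisfies $s\leq D(r)$;
\item[(F)] every source with $\dot{s}\geq0$ satisfies $(\nu/\nu')^{2}\leq1-\kappa s^{2}$.
\end{description}

\begin{proposition}
\label{propglobal}
If (R) or (F) holds, then $\beta$ is geodesic and $\Psi_{0}$ is a local isometry from $\mathcal{D}_{\kappa}$ into $\mathcal{D}$.
\end{proposition}

\begin{proof}
We say that a triangle is \textit{standard} if $s=D(r)$ is a radar chart over it, $\Psi_{0}^{*}g=\bar{g}$ there, and $\beta$ is geodesic along its axis. Let $\Sigma'$ be the union of the standard triangles. It is open in $\Sigma$, and we are going to prove that $\Sigma'=\Sigma$. For $x_{*}=(t_{*},r_{*})\in\Sigma$, let
\[
\Omega_{*}:=\{r\geq0,\ |t-t_{*}|+r\leq r_{*}\}.
\]

\textit{The sign of the gap.} Consider a radar chart over a triangle containing $\Omega_{*}$, with $s=D(r)$ and $V=D'(r)$ over $\Omega_{*}$. We claim that $W\geq0$ over some triangle containing $\Omega_{*}$. Under (R) this is immediate, since each point of the chart with $r>0$ gives an echo.

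Under (F), we shrink the triangle so that $V>0$ and $s<D\left(\frac{\tau_{+}+T}{2}\right)$. Then the points of the chart with $r>0$ correspond to points of $\mathcal{V}$. Applying (F) to the source with $\dot{s}=0$ and $\xi^{\bot}=0$, we get $V\leq1-\kappa s^{2}$. So, by (\ref{NW}),
\[
L_{+}W\geq D'-V\geq-\kappa(D+s)W.
\]
Every integral curve of $L_{+}$ starts at $r=0$, where $W=0$. Hence $W\geq0$.

\textit{The axis.} Let $r_{*}=0$. Proposition \ref{propexist} gives a radar chart, and the claim applies to it. By Propositions \ref{propcont} (i) and \ref{propequal}, $x_{*}\in\Sigma'$.

\textit{The sweep.} Fix $0<h<T$. For $h<c\leq T$ let
\[
\Phi_{c}:=c-r-\sqrt{t^{2}+h^{2}},\qquad \Sigma_{c}:=\{r\geq0,\ \Phi_{c}>0\}.
\]
The closure of $\Sigma_{c}$ is a compact subset of $\Sigma$, and $L_{\pm}\Phi_{c}<0$. For $c$ close to $h$ we have $\Sigma_{c}\subset\Sigma'$. Suppose that $\Sigma_{c}\subset\Sigma'$, and let $x_{*}$ satisfy $\Phi_{c}(x_{*})=0$ and $r_{*}>0$. It suffices to prove that $x_{*}\in\Sigma'$. Indeed, by compactness $c$ can then be increased up to $T$, and letting $h\to0$ gives $\Sigma'=\Sigma$.

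Note that $\Omega_{*}\setminus\{x_{*}\}\subset\Sigma_{c}$. Over a standard triangle, the curves with constant $t-r$ and $n$ are lightlike geodesics with affine parameter $D(r)$. Their images under $\Psi_0$ leave $\beta$ with velocity $2U+(-U+n)=U+n$. Therefore $\Psi_{0}$ coincides over $\Sigma_{c}$ with
\[
\Psi_{1}(t,r,n):=G(t-r,D(r),n).
\]

For parameters less than $D(r_{*})$, the geodesics that define $\Psi_{0}(x_{*},n)$ and $\Psi_{1}(x_{*},n)$ lie in the compact set $J^{+}(\beta(-T))\cap J^{-}(\beta(T))$. A causal curve imprisoned in this set has an endpoint, so they extend beyond that parameter. Thus $\Psi_{0}$ and $\Psi_{1}$ are defined and smooth near $S_{*}:=\{x_{*}\}\times S^{2}$. By continuity, they agree to first order on $S_{*}$, and there they pull $g$ back to $\bar{g}$. So they are local diffeomorphisms near $S_{*}$.

Since $S_{*}$ is compact, each point near it has a unique nearby point whose image under $\Psi_1$ equals its own image under $\Psi_0$. This defines a smooth map $\Theta$ with $\Psi_{1}\circ\Theta=\Psi_{0}$, which is the identity over the closure of $\Sigma_{c}$. Put
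\[
\tau_{+}:=t+r,\qquad \tau_{-}:=(t-r)\circ\Theta.
\]
The gradient of $\tau_{-}$ for $\Psi_{0}^{*}g$ is lightlike, and each image point is reached by a light ray from $\beta(\tau_{-})$. The functions $\frac12(\tau_{+}+\tau_{-})$, $\frac12(\tau_{+}-\tau_{-})$ and $n$ are new coordinates near $S_{*}$, and they equal the old ones over $\Sigma_{c}$.

We express the affine distance in the new coordinates, and join it with $s=D(r)$ over $\Sigma_{c}$. This gives a radar chart over a triangle containing $\Omega_{*}$. By the claim, we can suppose that $W\geq0$. Proposition \ref{propcont} (ii), with $\Phi_{0}=\Phi_{c}$, gives $y=Q=0$ near $x_{*}$. Hence $y=Q=0$ on a triangle containing $\Omega_{*}$. This triangle is standard by Proposition \ref{propequal}, and so $x_{*}\in\Sigma'$.

Thus $\beta$ is geodesic, and $\Psi_{0}$ is a local isometry into $\mathcal{D}$ away from the axis. Every event close to $\beta(t)$ and not on $\beta$ sends a short light ray to $\beta$. So $g$ has constant curvature $\kappa$ near $\beta(t)$. There is then a local isometry from the model that matches the two geodesics and their parallel frames. It commutes with the exponential maps, so it equals $\Psi_{0}$. Hence $\Psi_0$ is a local isometry on the axis too.
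\end{proof}

\subsection{Radar distance}

\begin{theorem}
\label{thmradar}
Let $\beta$ be an observer whose causal diamond satisfies (\ref{energy}). Then every echo satisfies $s\leq D(r)$ if and only if $\beta$ is geodesic and $\Psi_{0}$ is an isometry from $\mathcal{D}_{\kappa}$ onto $\mathcal{D}$. In this case $s=D(r)$ for every echo.
\end{theorem}

\begin{proof}
Every echo is contained in $\mathcal{D}$. If $\Psi_{0}$ is an isometry onto $\mathcal{D}$, an echo consists of two radial rays of (\ref{model}), and so $s=D(r)$. Conversely, assume (R). By Proposition \ref{propglobal}, we only have to prove that $\Psi_{0}$ is bijective.

Let $q\in\mathcal{D}$ be an event not on $\beta$. Put
\[
\tau_{-}:=\sup\{\tau:q\in J^{+}(\beta(\tau))\},\qquad \tau_{+}:=\inf\{\tau:q\in J^{-}(\beta(\tau))\}.
\]
By global hyperbolicity, $-T<\tau_{-}<\tau_{+}<T$, and $q$ is causally but not chronologically related to each $\beta(\tau_{\pm})$. So there is an echo through $q$ with these times. By (R), $q=F(\tau_{+},s,n)$ with
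\[
s\leq D\left(\frac{\tau_{+}-\tau_{-}}{2}\right)<D\left(\frac{\tau_{+}+T}{2}\right).
\]
Hence $q$ is in the image of $\Psi_{0}$.

Suppose now that $\Psi_{0}(x)=\Psi_{0}(x')$ with $x\neq x'$. Then $\Psi_{0}\circ j=\Psi_{0}$ for an isometry $j$ between disjoint neighborhoods of $x$ and $x'$. Moving $x$ slightly, we can suppose that both points are off the axis. The outgoing ray of $x'$ and the returning ray of $x$ form an echo. So (R) gives $2r(x)\leq\tau_{+}(x)-\tau_{-}(x')$, that is, $\tau_{-}(x')\leq\tau_{-}(x)$. By symmetry, equality holds.

The same argument applies at nearby points, so $\tau_{-}\circ j=\tau_{-}$. Therefore $\nabla\tau_{-}$ has the same image in $\mathcal{M}$ at $x$ and at $x'$. The geodesic with this initial velocity reaches $\beta(\tau_{-})$ at both parameters $D(r(x))$ and $D(r(x'))$. By causality, $r(x)=r(x')$. Its velocity at $\beta(\tau_-)$ determines $n$. So $x=x'$, a contradiction.
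\end{proof}

\subsection{Doppler effect and comoving observers}

\begin{theorem}
\label{thmdoppler}
Let $\beta$ be an observer whose causal diamond satisfies (\ref{energy}). Then (F) holds if and only if $\beta$ is geodesic and $\Psi_{0}$ is a local isometry from $\mathcal{D}_{\kappa}$ into $\mathcal{D}$. If, in addition, the light rays contained in $\mathcal{D}$ are achronal, then this local isometry is an isometry onto $\mathcal{D}$.
\end{theorem}

\begin{proof}
One implication is Proposition \ref{propglobal}. If $\Psi_{0}$ is a local isometry, then $V=1-\kappa s^{2}$ on $\mathcal{V}$, and (F) follows from (\ref{rates}).

Suppose also that the rays are achronal. Take an echo with times $\tau_{\pm}$ and reflection event $q=F(\tau_{+},s,n)$, and let $s_{0}:=D\left(\frac{\tau_{+}+T}{2}\right)$. For $0<s'<s_{0}$, the event $F(\tau_{+},s',n)$ is reached by a ray from some $\beta(\tau')$, and $\tau'\to-T$ as $s'\to s_{0}$. If $s\geq s_{0}$, then $F(\tau_{+},s_{0},n)\in I^{+}(\beta(-T))$. Since the chronological relation is open, these rays would not be achronal for $s'$ close to $s_0$.

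So $s<s_{0}$, and $q=\Psi_{0}(t,r,n)$ with $t+r=\tau_{+}$ and $s=D(r)$. The event $q$ is reached by achronal rays from both $\beta(t-r)$ and $\beta(\tau_{-})$. Hence $\tau_{-}=t-r$. Thus (R) holds, and Theorem \ref{thmradar} applies.
\end{proof}

Light rays are achronal when $\mathcal{M}$ is a convex normal neighborhood, as in \cite{Bolo06}. We can now say exactly when the velocity $v$ of (\ref{doppler}) describes a change of distance.

\begin{corollary}
\label{corflat}
Assume (\ref{energy}) with $\kappa=0$. The following are equivalent:
\begin{enumerate}
\item Every blueshifted source has $\dot{s}<0$.
\item Every source whose relative velocity points towards the observer, i.e. $g(v,w)>0$, has $\dot{s}<0$.
\item Every source with $v=0$ has $\dot{s}=0$ and $\dot{n}=0$.
\item There exists a Doppler distance for $\beta$.
\item $\beta$ is geodesic and $\Psi_{0}$ is a local isometry from the Minkowski diamond into $\mathcal{D}$.
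\end{enumerate}
\end{corollary}

\begin{proof}
Statement 1 is (F), so it is equivalent to 5. If 5 holds, the computations are those of Minkowski space-time, where $\dot{s}=-g(v,w)/(1-g(v,w))$. So 2, 3 and 4 hold, the last one with $f=s$.

By (\ref{doppler}) and $\gamma\geq1$, a blueshifted source has $g(v,w)>0$. Hence 2 implies 1. By (\ref{rates}), it remains to show that each of 3 and 4 implies $V=1$.

Assume 3. The parallel transport $u'$ of $U$ along a ray has $u'(\tau)=g(u',\partial_{s})=1$. So $u'=\partial_{\tau}$ and $g_{\tau\tau}=-1$. The Jacobi field $\partial_{\tau}$ is parallel, so the Jacobi operator annihilates it. This operator is symmetric, and hence $\partial_{s}^{2}g_{\tau A}=0$. Since $g_{\tau A}=O(s^{2})$, we get $g_{\tau A}=0$, and (\ref{defV}) gives $V=1$.

Assume 4, and let $\alpha=\partial_{s}f$. Suppose that $\alpha=0$ at some point. There, replacing $\xi$ by $\xi-z\partial_{s}$ with $z>0$ preserves $\dot{f}$ and increases $(\nu/\nu')^{2}$ by $2z$, so there is no maximum. Hence $\alpha\neq0$, and (\ref{ratef}) gives
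\[
\frac{g(\nabla f,\nabla f)}{\alpha^{2}}-\frac{2c}{\alpha}=1-2c\qquad\text{for all }c<1/2.
\]
So $\alpha=1$ and $g(\nabla f,\nabla f)=1$. Since $f\to0$ as $s\to0$, we conclude that $f=s$ and $V=1$.
\end{proof}

\section{Some examples}
\label{S6}

We take $\kappa=0$ in all the examples.

\subsection{Minkowski}

If $\beta$ is accelerated, (\ref{defV}) gives $V>1$ at nearby events in the direction of the acceleration. So there are blueshifted sources at constant affine distance, although the space-time is flat. This is why the theorems restrict the observer as well as the metric.

Now identify Minkowski space-time under a spatial translation, and let $\beta$ be at rest. Then $V=1$ and (F) holds for every $T$. For large $T$, $\Psi_{0}$ is not injective, and (R) fails for an echo that leaves by a short ray and returns by a long one. So the last assertion of Theorem \ref{thmdoppler} needs its additional hypothesis.

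\subsection{Schwarzschild}

Let $\varrho$ be the areal radius, $m_{0}>0$ the mass, and $a(\varrho):=\sqrt{1-2m_{0}/\varrho}$. Consider a stationary observer at $\varrho_{2}$ and a radial echo reflected at $\varrho_{1}$. Its affine distance (see \cite{Bolo06}) and its radar distance are
\[
s=\frac{|\varrho_{1}-\varrho_{2}|}{a(\varrho_{2})},\qquad
r=a(\varrho_{2})\left|\int_{\varrho_{2}}^{\varrho_{1}}\frac{d\varrho}{a(\varrho)^{2}}\right|.
\]
Thus $s<r$ below the observer and $s>r$ above it, where the stationary sources are blueshifted.

Our results show that such echoes and sources cannot be avoided by any motion of the observer. More generally, in any vacuum space-time, one event of $\mathcal{D}$ with nonzero curvature forces an echo with $s>r$, however far that event is from $\beta$.

\subsection{Robertson-Walker}

Consider the radiation universe $\eta^{2}\left(-d\eta^{2}+dx^{2}+dy^{2}+dz^{2}\right)$, $\eta>0$, which satisfies (\ref{energy}). The observer at the spatial origin has proper time $\eta^{2}/2$. An echo received at $\eta_{0}$ from coordinate distance $l<\eta_{0}/2$ has
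\[
r=l(\eta_{0}-l),\qquad s=\frac{1}{\eta_{0}}\int_{\eta_{0}-l}^{\eta_{0}}\eta^{2}d\eta=r+\frac{l^{3}}{3\eta_{0}}.
\]
So $s>r$ for every echo. Hence the inequality in Theorem \ref{thmradar} cannot be reversed.

Finally, consider a product $-dt^{2}+g_{0}$, where $g_{0}$ is a compact riemannian metric. Let $\beta$ be at rest, with $T$ less than the injectivity radius of $g_{0}$. Then $s$ and $r$ both equal the $g_{0}$-distance to $\beta$, and $V=1$. So (R) and (F) hold.

If $g_{0}$ is a round 3-sphere, we obtain the Einstein static universe. It is not flat. It satisfies the dominant and the strong energy conditions, and it is a perfect fluid with $p=-\rho/3$. Therefore we cannot take $\varepsilon=0$ in (\ref{energy}), and the range $w_{0}>-1/3$ cannot include its endpoint.

If $g_{0}$ is a Ricci-flat metric on a K3 surface, we obtain a 5-dimensional vacuum space-time that is not flat near a suitable $\beta$ and satisfies (R) and (F). Products with flat tori give examples in every higher dimension. So the restriction on the dimension, which enters the proof through the Gauss-Bonnet theorem, is necessary.

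\begin{thebibliography}{99}

\bibitem{Alex09} S. Alexakis, Unique continuation for the vacuum Einstein equations, arXiv:0902.1131.

\bibitem{Bolo06} V. J. Bol\'os, Lightlike simultaneity, comoving observers and distances in general relativity, \textit{J. Geom. Phys.} \textbf{56} (2006) 813; arXiv:gr-qc/0501085.

\bibitem{Bolo07} V. J. Bol\'os, Intrinsic definitions of ``relative velocity'' in general relativity, \textit{Commun. Math. Phys.} \textbf{273} (2007) 217; arXiv:gr-qc/0506032.

\bibitem{Bolo12} V. J. Bol\'os, D. Klein, Relative velocities for radial motion in expanding Robertson-Walker spacetimes, \textit{Gen. Rel. Grav.} \textbf{44} (2012) 1361; arXiv:1106.3859.

\bibitem{Bunn09} E. F. Bunn, D. W. Hogg, The kinematic origin of the cosmological redshift, \textit{Am. J. Phys.} \textbf{77} (2009) 688.

\bibitem{Choq09} Y. Choquet-Bruhat, P. T. Chru\'sciel, J. M. Mart\'in-Garc\'ia, The light-cone theorem, \textit{Class. Quantum Grav.} \textbf{26} (2009) 135011; arXiv:0905.2133.

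\bibitem{Chri09} D. Christodoulou, \textit{The Formation of Black Holes in General Relativity}, European Mathematical Society, 2009.

\bibitem{Elli85} G. F. R. Ellis, S. D. Nel, R. Maartens, W. R. Stoeger, A. P. Whitman, Ideal observational cosmology, \textit{Phys. Rep.} \textbf{124} (1985) 315.

\bibitem{Hawk68} S. W. Hawking, Gravitational radiation in an expanding universe, \textit{J. Math. Phys.} \textbf{9} (1968) 598.

\bibitem{Kais14} N. Kaiser, Astronomical redshifts and the expansion of space, \textit{Mon. Not. R. Astron. Soc.} \textbf{438} (2014) 2456; arXiv:1312.1190.

\bibitem{Kerm33} W. O. Kermack, W. H. McCrea, E. T. Whittaker, On properties of null geodesics, and their application to the theory of radiation, \textit{Proc. R. Soc. Edinburgh} \textbf{53} (1933) 31.

\bibitem{Miti01} E. Mitidieri, S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, \textit{Proc. Steklov Inst. Math.} \textbf{234} (2001).

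\bibitem{Narl94} J. V. Narlikar, Spectral shifts in general relativity, \textit{Am. J. Phys.} \textbf{62} (1994) 903.

\bibitem{ONei83} B. O'Neill, \textit{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, 1983.

\bibitem{Pate26} G. P. Paternain, E. Woolgar, Conformal boundary rigidity from null geodesic travel times, arXiv:2606.28689.

\bibitem{Penu26} A. Pe\~nuela Diaz, Curvature inequalities and rigidity for constant mean curvature and spacetime constant mean curvature surfaces, arXiv:2603.16707.

\bibitem{Perl07} V. Perlick, On the radar method in general-relativistic spacetimes, arXiv:0708.0170.

\bibitem{Syng60} J. L. Synge, \textit{Relativity: The General Theory}, North-Holland, 1960.

\bibitem{Temp38} G. Temple, New systems of normal co-ordinates for relativistic optics, \textit{Proc. R. Soc. London A} \textbf{168} (1938) 122.

\end{thebibliography}

\end{document}
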